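\documentclass{amsart}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{{\bf C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cb}{{\rm cb}}
\newcommand{\dcb}{{\rm d}_{\rm cb}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Hilbertian operator spaces and the Fock space]{An elementary
proof of the Fock space representation of contractively complemented
Hilbertian operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short, self-contained proof is given of the theorem of Neal and Russo
describing the Hilbertian ranges of contractive projections on
$C^*$-algebras in terms of creation operators. Neither the general
contractive projection theorem nor the structure theory of Jordan triples
is used. The homogeneity of the spaces $H_n^k$ is also reproved, and the
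completely bounded Banach-Mazur distance between any two of them of the
same dimension is computed.
\end{abstract}

\maketitle

\section*{Introduction and Preliminaries}

By a theorem of Friedman and Russo \cite{FR85}, the range $X$ of a
contractive projection on a $C^*$-algebra is isometric to a
$JC^*$-triple, a closed space of operators stable under
$x\mapsto xx^*x$. When $X$ is a Hilbert space, Neal and Russo
\cite[Theorem 2]{NR06} obtained a description at the operator space
level. It says that $X$ is the diagonal of two spaces, one of which is
annihilated by the projection, while the other, in finite dimensions, is a
space of creation operators on part of the anti-symmetric Fock space. Their
proof assembles results from \cite{FR85} and from the forty-page paper
\cite{NR03}, where finite-dimensional Hilbertian $JC^*$-triples are
classified by constructing grids of partial isometries.

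The grid method was carried over to infinite dimensions by Neal, Ricard and
Russo \cite{NRR06}. Later, Bunce, Feely and Timoney \cite{BFT12} and Bohle
and Werner \cite{BW} computed the universal ternary ring of operators of a
Hilbert space, which gives another approach to the classification; see
also \cite{BT11}. The universal approach starts from a $JC^*$-triple. To
apply it to the range of a projection one still needs \cite{FR85}.

In this paper we prove the whole representation theorem
(Theorem~\ref{thm:2}) directly from the projection $P$. The main
simplification comes from the identity
\[
(P(za^*z)\,|\,z)=0\qquad(z\in X,\ Pa=0),
\]
which is immediate from the polar decomposition of a functional. Because
$X$ is a Hilbert space, its left side is a polynomial in $z$ and $\bar z$.
One coefficient of this polynomial, evaluated at three choices of $a$,
supplies everything that was previously drawn from the general theory of
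contractive projections. A dimension count then takes the place of the
grids, and the infinite-dimensional assertions follow from the
finite-dimensional ones. We also give short proofs of the other two
theorems of \cite{NR06}. Theorem~\ref{thm:3} includes the distances
requested in \cite[Problem 1]{NR06}.

Several ingredients have precedents, although none of the following
results is used. Lemma~\ref{lem:key} is a consequence of a conditional
expectation formula of Friedman and Russo \cite{FR84}, and the support
projections in Lemma~\ref{lem:support} are those of \cite{FR85}. For these
two lemmas our contribution is the proof. Lemma~\ref{lem:fock}(i) is due to
Neal and Russo \cite{NR03,NR06}. Our proof of it is a one-sided,
$C^*$-algebraic version of the computation of the universal ternary ring in
\cite{BFT12}; reordering words and counting them is a familiar device, used
for spin factors in \cite{BW}. The trace formula in
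Lemma~\ref{lem:fock}(ii) is modeled on \cite[Section 7]{NR03}.

We refer to \cite{Pisier} for operator spaces. A \emph{complete
semi-isometry} is a completely contractive isometry, and $E$ is
\emph{completely semi-isometric} to $F$ if there is such a map from $E$
onto $F$. An operator space is \emph{homogeneous} if $\|T\|_\cb=\|T\|$ for
all bounded operators $T$ on it. The distance $\dcb(E,F)$ is the infimum
of $\|T\|_\cb\|T^{-1}\|_\cb$ over complete isomorphisms $T:E\to F$. In the
\emph{column} and \emph{row} structures on a Hilbert space, the norm of
$\sum a_i\otimes u_i$, for square matrices $a_i$ and orthonormal $u_i$, is
$\|\sum a_i^*a_i\|^{1/2}$ and $\|\sum a_ia_i^*\|^{1/2}$ respectively. In
dimension $n$ these spaces are denoted by $C_n$ and $R_n$. Inner products
are linear in the first variable.

Put $\Lambda^m=\wedge^m\CC^n$ and $\Lambda=\bigoplus_{m=0}^n\Lambda^m$,
with orthonormal basis $e_I=e_{i_1}\wedge\cdots\wedge e_{i_m}$,
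$I=\{i_1<\cdots<i_m\}$. The creation operators $c_h\zeta=h\wedge\zeta$ on
$\Lambda$ satisfy
\begin{equation}\label{eq:car}
c_gc_h+c_hc_g=0,\qquad c_g^*c_h+c_hc_g^*=(h|g)1 .
\end{equation}
Write $c_i=c_{e_i}$. Then $c_i^*c_i$ projects onto the span of the $e_I$
with $i\notin I$, so that
\begin{equation}\label{eq:number}
\sum_ic_i^*c_i=n-m,\qquad \sum_ic_ic_i^*=m\qquad\text{on }\Lambda^m .
\end{equation}
For $1\le k\le n$, let $c_h^k:\Lambda^{k-1}\to\Lambda^k$ be the restriction
of $c_h$, and let $\cC^{n,k}=\{c_h^k:h\in\CC^n\}$. If $\|h\|=1$, then
$c_h^k$ is a partial isometry with initial space $\wedge^{k-1}(h^\perp)$,
hence of rank $\binom{n-1}{k-1}$. In particular $\cC^{n,k}$ is Hilbertian.
Note that $\cC^{n,1}=C_n$ and $\cC^{n,n}=R_n$. For
$S\subset\{1,\dots,n\}$, the \emph{intersection}
$\bigcap_{k\in S}\cC^{n,k}$ is the space of operators
$\bigoplus_{k\in S}c_h^k$, $h\in\CC^n$.

Section~\ref{sec:1} identifies $H_n^k$ with $\cC^{n,k}$ and deduces
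homogeneity. Section~\ref{sec:2} proves the representation theorem, and
Section~\ref{sec:3} computes the distances. Apart from \eqref{eq:car} and
\eqref{eq:number}, only textbook facts about operator algebras are assumed.

\section{Homogeneity of the spaces $H_n^k$}\label{sec:1}

The space $H_n^k$ of \cite{NR03} is spanned by matrices $b_1,\dots,b_n$
whose rows are indexed by the $(n-k)$-subsets $J$, and whose columns by the
$(k-1)$-subsets $I$, of $\{1,\dots,n\}$. If $I,\{i\},J$ partition
$\{1,\dots,n\}$, the $(J,I)$-entry of $b_i$ is the sign of the permutation
$(I,i,J)$, with $I$ and $J$ listed increasingly. All other entries are
zero. We regard $b_i$ as an operator from $\Lambda^{k-1}$ to
$\Lambda^{n-k}$. Its definition then reads
\begin{equation}\label{eq:b}
e_I\wedge e_i\wedge e_J=(b_ie_I|e_J)\,e_1\wedge\cdots\wedge e_n .
\end{equation}

\begin{lemma}\label{lem:hodge}
The map $c_i^k\mapsto b_i$ is a complete isometry of $\cC^{n,k}$ onto
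$H_n^k$.
\end{lemma}

\begin{proof}
Define $W:\Lambda^k\to\Lambda^{n-k}$ by
$(-1)^{k-1}\zeta\wedge e_J=(W\zeta|e_J)\,e_1\wedge\cdots\wedge e_n$. It
sends each $e_L$ to $\pm e_{L^c}$, so it is unitary, and $b_i=Wc_i^k$ by
\eqref{eq:b}.
\end{proof}

\begin{theorem}\label{thm:1}
The operator space $H_n^k$ is homogeneous for $1\le k\le n$.
\end{theorem}

\begin{proof}
For a unitary $U$ on $\CC^n$ we have
$c^k_{Uh}=(\wedge^kU)\,c_h^k\,(\wedge^{k-1}U)^*$. Thus $U$ acts completely
isometrically on $\cC^{n,k}$. Every contraction on $\CC^n$ is the mean of
two unitaries, and therefore acts completely contractively.
\end{proof}

\section{Contractive projections and anti-symmetric Fock spaces}\label{sec:2}

Let $P$ be a contractive projection on a $C^*$-algebra $A$ whose range
$X\ne0$ is a Hilbert space, with inner product $(\cdot|\cdot)$. Let $A$ act
on $K$ in its universal representation, so that $M=A^{**}$ is a von Neumann
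algebra on $K$. We use the following form of the polar decomposition
\cite[Sections 7.3 and 10.1]{KR}: every normal functional of norm one on
$M$ equals $a\mapsto\langle a\xi,\eta\rangle$ for some unit vectors
$\xi,\eta\in K$.

Since $X$ is reflexive, $P^{**}$ is a weak$^*$-continuous contractive
projection of $M$ onto $X$. We denote it again by $P$. For each unit vector
$x\in X$ there are therefore unit vectors $\xi,\eta\in K$ with
\begin{equation}\label{eq:pair}
(Pa|x)=\langle a\xi,\eta\rangle\qquad(a\in M).
\end{equation}
Any such $(\xi,\eta)$ will be called a \emph{pair for $x$}, or simply a
\emph{pair}. Taking $a=x$ gives $\langle x\xi,\eta\rangle=1$, whence
\begin{equation}\label{eq:attain}
x\xi=\eta,\qquad x^*\eta=\xi .
\end{equation}

\begin{lemma}\label{lem:key}
If $a\in M$, $Pa=0$ and $y\in X$, then every pair $(\xi,\eta)$ satisfies
\[
\langle a^*y\xi,\xi\rangle+\langle ya^*\eta,\eta\rangle=0 .
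\]
\end{lemma}

\begin{proof}
If $z\in X$ is a unit vector and $(\xi',\eta')$ is a pair for $z$, then
\eqref{eq:pair} and \eqref{eq:attain} give
\[
(P(za^*z)|z)=\langle za^*z\xi',\eta'\rangle
=\langle a^*\eta',\xi'\rangle=\overline{(Pa|z)}=0 .
\]
By scaling, $(P(za^*z)|z)=0$ for all $z\in X$. Let $(\xi,\eta)$ be a pair
for $x$, and substitute $z=x+ty$, $t\in\CC$. We obtain a polynomial in $t$
and $\bar t$ that vanishes identically. Its coefficient of $t$ is
\[
(P(xa^*y+ya^*x)|x)=\langle a^*y\xi,\xi\rangle+\langle ya^*\eta,\eta\rangle .
\qedhere
\]
\end{proof}

Let $q$ be the projection onto the closed span of all first components
$\xi$ of pairs, and $p$ the projection onto the closed span of all second
components $\eta$. The unitaries of the commutant $M'$ carry pairs to
pairs, so $p,q\in M$. By \eqref{eq:pair},
\begin{equation}\label{eq:support}
P(pa)=Pa=P(aq)\qquad(a\in M).
\end{equation}

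\begin{lemma}\label{lem:support}
Let $y\in X$ and $w=pyq$. Then $w=py=yq$ and $ww^*w=\|y\|^2w$.
\end{lemma}

\begin{proof}
We may assume $\|y\|=1$. We apply Lemma~\ref{lem:key} three times, with an
arbitrary pair $(\xi,\eta)$.

First take $a=(1-p)y$. Then $Pa=0$ by \eqref{eq:support}, and $a^*\eta=0$.
The lemma reads $\|(1-p)y\xi\|^2=0$. Hence $yq=pyq$.

Next take $a=y(1-q)$. Then $Pa=0$ and $a\xi=0$, and the lemma reads
$\|(1-q)y^*\eta\|^2=0$. Hence $py=pyq$.

Finally take $a=y(1-y^*y)$. Using a pair for $y$ in \eqref{eq:pair} and
\eqref{eq:attain}, we see that $(P(yy^*y)|y)=1$. Since
$\|P(yy^*y)\|\le1$, this forces $P(yy^*y)=y$, that is, $Pa=0$. Now
$ya^*\ge0$ and
\[
a^*y=(1-y^*y)y^*y\ge(1-y^*y)^2y^*y=a^*a ,
\]
so the lemma yields $a\xi=0$. Thus $yy^*yq=yq$. As $qy^*=y^*p$ and
$pyq=yq$, we conclude that $ww^*w=yy^*yq=w$.
\end{proof}

The next lemma is independent of the projection $P$.

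\begin{lemma}\label{lem:fock}
Let $F\subset B(K)$ be a Hilbertian subspace with orthonormal basis
$u_1,\dots,u_n$, $n\ge1$, and suppose that $yy^*y=\|y\|^2y$ for all
$y\in F$.
\begin{description}
\item[(i)] There is a nonempty set $S\subset\{1,\dots,n\}$ such that, for
all square matrices $a_1,\dots,a_n$ of a common size,
\[
\Big\|\sum_ia_i\otimes u_i\Big\|
=\max_{k\in S}\Big\|\sum_ia_i\otimes c_i^k\Big\| .
\]
\item[(ii)] There is a contractive projection of $B(K)$ onto $F$.
\end{description}
\end{lemma}

\begin{proof}
Put $v_i=c_i\oplus u_i$, acting on $\Lambda\oplus K$. Then
\begin{equation}\label{eq:swap}
v_iv_j^*v_l+v_lv_j^*v_i=\delta_{ij}v_l+\delta_{lj}v_i .
\end{equation}
In the first summand this follows from \eqref{eq:car}. In the second it is
the polarized form of $yy^*y=(y|y)y$.

Let $B$ be the unital $*$-algebra spanned by the words
$v_{i_1}^*v_{j_1}\cdots v_{i_m}^*v_{j_m}$, $m\ge0$. By \eqref{eq:swap} and
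its adjoint, exchanging two consecutive $j$'s, or two consecutive $i$'s,
changes the sign of a word modulo the span of shorter words. By induction
on $m$, the words with $i_1<\cdots<i_m$ and $j_1<\cdots<j_m$ already span
$B$. Therefore
\[
\dim B\le\sum_{m=0}^n\binom nm^2=\dim D,\qquad\text{where }
D=\bigoplus_{m=0}^nB(\Lambda^m).
\]
Restriction to $\Lambda$ is a $*$-homomorphism $B\to D$. Its image contains
the projection
$\prod_{i\in I}(1-c_i^*c_i)\prod_{i\notin I}c_i^*c_i$ onto $\CC e_I$ for
every $I$. It also contains $c_i^*c_j$, which for $i\in I$, $j\notin I$
sends $e_I$ to $\pm e_{(I\setminus\{i\})\cup\{j\}}$. Hence the image
contains all the matrix units of $D$, and by the dimension bound $B\to D$
is an isomorphism. Inverting it and then restricting to $K$, we obtain a
$*$-homomorphism
\[
\pi:D\to B(K),\qquad \pi(c_i^*c_j)=u_i^*u_j .
\]

(i) On each summand of $D$, the map $\pi$ is either zero or injective. Let
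$S$ consist of those $k\in\{1,\dots,n\}$ for which it is injective on
$B(\Lambda^{k-1})$. The $c_i^*c_j$ vanish on $\Lambda^n$ and $u_1\ne0$, so
$S$ is nonempty and
\[
\Big\|\sum_ia_i\otimes u_i\Big\|^2
=\Big\|\sum_{i,j}a_i^*a_j\otimes\pi(c_i^*c_j)\Big\|
=\max_{k\in S}\Big\|\sum_ia_i\otimes c_i^k\Big\|^2 .
\]

(ii) Fix $k\in S$. A nonzero representation of $B(\Lambda^{k-1})$ contains
the identity representation, so there is an isometry $V:\Lambda^{k-1}\to K$
with $V^*u_i^*u_jV=(c_i^k)^*c_j^k$. For each unit vector $y\in F$, it
follows that $yV$ is a partial isometry of rank $d=\binom{n-1}{k-1}$.
Define $Q:B(K)\to F$ by
\[
(Qa|y)=d^{-1}\tr\big((yV)^*aV\big)\qquad(y\in F).
\]
Since $yV$ has trace norm $d\|y\|$, the map $Q$ is contractive. Moreover
$(Qy|y)=\|y\|^2$ for all $y\in F$, so $Q$ is the identity on $F$.
\end{proof}

We can now prove \cite[Theorem 2]{NR06}. No separability is assumed.

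\begin{theorem}\label{thm:2}
Let $P$ be a contractive projection on a $C^*$-algebra $A$, with range
$X\neq0$ isometric to a Hilbert space. There are projections
$p,q\in A^{**}$ with the following properties.
\begin{description}
\item[(a)] Every $x\in X$ equals $pxq+(1-p)x(1-q)$.
\item[(b)] The compression ${\mathcal E}_0:x\mapsto pxq$ is a complete
semi-isometry from $X$ onto $pXq$.
\item[(c)] If $\dim X=n<\infty$, then $pXq$ is completely isometric to
$\bigcap_{k\in S}\cC^{n,k}$ for some nonempty $S\subset\{1,\dots,n\}$. If
$\dim X=\infty$, then $pXq$ is completely semi-isometric to a row or a
column Hilbert space.
\item[(d)] Each of $X$ and $pXq$ is the range of a contractive projection
on $B(K)$, where $K$ is the space of the universal representation of $A$.
\item[(e)] For $x\in X$, we have $P^{**}(pxq)=x$ and
$P^{**}((1-p)x(1-q))=0$. Thus $P^{**}$ inverts ${\mathcal E}_0$ and
annihilates $(1-p)X(1-q)$.
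\end{description}
\end{theorem}

\begin{proof}
Take $p$ and $q$ as above. Part (a) follows from $px=xq$, and (e) follows
from \eqref{eq:support}. Compressions are completely contractive, and
$\|x\|=\|P^{**}(pxq)\|\le\|pxq\|$, which proves (b). By (b) and
Lemma~\ref{lem:support}, $Y=pXq$ is a Hilbert space, and
Lemma~\ref{lem:fock} applies to all its nonzero finite-dimensional
subspaces.

(c) The first assertion is Lemma~\ref{lem:fock}(i). Suppose that
$\dim Y=\infty$ and that the identity of $Y$ is completely contractive
neither into the column structure nor into the row structure. Each failure
is witnessed by a matrix over $Y$, and the entries of the two matrices lie
in the span of some orthonormal $u_1,\dots,u_m$. Extend these vectors to an
orthonormal set $u_1,\dots,u_{2m}$ in $Y$, apply Lemma~\ref{lem:fock}(i)
with $n=2m$, and pick $k\in S$.

If $k\le m$, choose $I\subset\{m+1,\dots,2m\}$ with $|I|=k-1$. The vectors
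$c_ie_I$, $i\le m$, are orthonormal, so for all $a_1,\dots,a_m$,
\[
\Big\|\sum_{i\le m}a_i\otimes u_i\Big\|\ge
\Big\|\sum_{i\le m}a_i\otimes c_i^k\Big\|\ge
\Big\|\sum_{i\le m}a_i^*a_i\Big\|^{1/2}.
\]
If $k>m$, choose $L\supset\{1,\dots,m\}$ with $|L|=k$. The vectors
$c_i^*e_L$, $i\le m$, are orthonormal, and the same argument applied to
adjoints gives the lower bound $\|\sum a_ia_i^*\|^{1/2}$. In either case
one of the two witnesses is contradicted.

(d) Lemma~\ref{lem:fock}(ii) provides a contractive projection $Q_F$ of
$B(K)$ onto each nonzero finite-dimensional $F\subset Y$. Order these
subspaces by inclusion. Closed balls in $Y$ are weakly compact, so the net
$(Q_F)$ has a cluster point $Q:B(K)\to Y$ for pointwise weak convergence.
Then $Q$ is a contractive projection onto $Y$. By (e), the map
$a\mapsto P^{**}Q(paq)$ is a contractive projection of $B(K)$ onto $X$.
\end{proof}

\begin{remark}
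In infinite dimensions more is known. For separable $X$, Neal, Ricard and
Russo \cite{NRR06} show that $pXq$ is completely isometric to $R$, $C$,
$R\cap C$, or the space $\Phi$ of creation operators on the full
anti-symmetric Fock space. That later refinement is not reproved here.
\end{remark}

\section{Completely bounded Banach-Mazur distance}\label{sec:3}

In \cite{NR06}, the distances from $H_n^k$ to $C_n$ and $R_n$ are found
from the spectra of sums of products of creation operators, together with
results of Mathes \cite{Mathes} and Zhang \cite{Zhang}. We need only an
upper estimate for neighboring values of $k$.

\begin{lemma}\label{lem:step}
For $1\le k<n$, the map $\psi:\cC^{n,k}\to\cC^{n,k+1}$ given by
$\psi(c_h^k)=c_h^{k+1}$ satisfies
\[
\|\psi\|_\cb\le\sqrt{\frac{k+1}{k}},\qquad
\|\psi^{-1}\|_\cb\le\sqrt{\frac{n-k+1}{n-k}} .
\]
\end{lemma}

\begin{proof}
From $c_jc_h=-c_hc_j$ and \eqref{eq:number} we get
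\[
c_h^{k+1}=-\frac1k\sum_jc_j^{k+1}\,c_h^k\,(c_j^k)^*,\qquad
c_h^k=-\frac1{n-k}\sum_j(c_j^{k+1})^*\,c_h^{k+1}\,c_j^k .
\]
A map $x\mapsto\sum r_jxs_j$ has completely bounded norm at most
$\|\sum r_jr_j^*\|^{1/2}\|\sum s_j^*s_j\|^{1/2}$. By \eqref{eq:number},
this product is $\sqrt{(k+1)k}$ for the first sum and
$\sqrt{(n-k)(n-k+1)}$ for the second.
\end{proof}

\begin{theorem}\label{thm:3}
For $1\le k\le l\le n$,
\[
\dcb(H_n^k,H_n^l)=\sqrt{\frac{l\,(n-k+1)}{k\,(n-l+1)}} .
\]
\end{theorem}

\begin{proof}
Put $t_k=\sqrt{k/(n-k+1)}$. Lemmas~\ref{lem:hodge} and~\ref{lem:step} give
$\dcb(H_n^k,H_n^{k+1})\le t_{k+1}/t_k$, and therefore
$\dcb(H_n^k,H_n^l)\le t_l/t_k$ whenever $k\le l$.

We recall why $\dcb(C_n,R_n)\ge n$ (see \cite{Mathes,Pisier}). Let
$T:C_n\to R_n$ be invertible. The row $(e_1,\dots,e_n)$ over $C_n$ has norm
one, and the norm of its image is the Hilbert-Schmidt norm $\|T\|_2$. So
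$\|T\|_\cb\ge\|T\|_2$. Using a column, we get
$\|T^{-1}\|_\cb\ge\|T^{-1}\|_2$ in the same way, and
$\|T\|_2\|T^{-1}\|_2\ge\tr(T^{-1}T)=n$. Consequently
\[
n\le\dcb(H_n^1,H_n^k)\,\dcb(H_n^k,H_n^l)\,\dcb(H_n^l,H_n^n)
\le\frac{t_k}{t_1}\cdot\frac{t_l}{t_k}\cdot\frac{t_n}{t_l}=n ,
\]
so each of the three upper estimates is an equality.
\end{proof}

The extreme cases are \cite[Theorem 3]{NR06} and its corollaries.

\begin{corollary}
For $1\le k\le n$,
\[
\dcb(H_n^k,C_n)=\sqrt{\frac{kn}{n-k+1}},\qquad
\dcb(H_n^k,R_n)=\sqrt{\frac{(n-k+1)n}{k}} .
\]
\end{corollary}

\begin{remark}
For the metric $\log\dcb$, Theorem~\ref{thm:3} says that
$H_n^k\mapsto\log t_k$ is an isometry into the real line. This extends to
the whole family the collinearity of $C_n$, $H_n^k$ and $R_n$ noticed in
\cite{NR06}. Distances for the infinite-dimensional analogues of these
spaces are computed in \cite{NRR06}.
\end{remark}

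\end{document}
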